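\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

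\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\title{Equations and syzygies of secant varieties of scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle of any rank on a smooth complex projective curve or surface, twisted by a sufficiently ample line bundle. We show that the $k$th secant variety of the scroll $\PP(E)$ is projectively normal and Du Bois, satisfies property $N_{k+2,p}$, and has its ideal generated by catalecticant minors. Over a curve, the bound $2g+2k+1+p$ of Ein, Niu and Park holds in every rank, as a bound on the line bundle quotients in a filtration of $E$. The determinantal assertion fails over every base of dimension at least three. The proof rests on a resolution of the ideals that record collisions of points on the base.
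\end{abstract}

\maketitle
\parskip=.3em

\section{Introduction}\label{s1}

The secant varieties of a rational normal curve are defined by minors of a Hankel matrix, and their ideals have linear resolutions. Conjectures of Eisenbud, Koh and Stillman \cite{EKS} and of Sidman and Vermeire \cite{SV} predicted similar behavior for all curves of large degree. Eisenbud \cite[Question 1.5]{BGL} and Ein, Niu and Park \cite[Problem 6.3]{ENP} asked what happens in higher dimension. Our subject is the corresponding question for scrolls.

We work over $\CC$. Let $X$ be a smooth connected projective variety and $E$ a globally generated vector bundle on $X$. Put $V=H^0(X,E)$ and $S=\Sym V$. A linear form on a fiber $E_y$ defines an element of $V^\vee$. For $r\ge 0$, let $C_r(E)\subset V^\vee$ be the closure of the set of sums $\phi_1+\cdots+\phi_r$ with $\phi_a\in E_{y_a}^\vee$ and $y_a\in X$. Then $C_{k+1}(E)$ is the affine cone over the $k$th secant variety $\Sigma_k(E)$ of the scroll $\PP(E)\to\PP(V)$.

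We say that $\Sigma_k(E)$ satisfies \emph{property $N_{k+2,p}$} if its homogeneous coordinate ring $R$ is normal and
\[
\Tor_i^S(R,\CC)_m=0\quad\text{for all } i\le p \text{ and } m>i+k+1 .
\]
No nonzero form of degree at most $k+1$ vanishes on $\Sigma_k(E)$. So for $p\ge1$ the ideal is generated in degree $k+2$, and its syzygies are linear up to the $p$th step of the resolution of $R$. If $E=F\otimes B$ for a line bundle $B$, the multiplication $H^0(F)\otimes H^0(B)\to V$ is a matrix of linear forms, the \emph{catalecticant} $\Cat(F,B)$. Its $(k+2)$-minors vanish on $\Sigma_k(E)$. A statement holds for \emph{sufficiently ample} $L$ if there is a line bundle $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is nef.

In rank one the scroll is $X$ itself, and curves and surfaces are well understood.

\begin{theorem}\label{t:ENP}\textnormal{(\cite{ENP}, Theorems 1.1 and 1.2)}
Let $L$ be a line bundle of degree at least $2g+2k+1+p$ on a curve of genus $g$. Then $\Sigma_k(L)$ has Du Bois singularities and satisfies $N_{k+2,p}$.
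\end{theorem}

\begin{theorem}\label{t:CLPS}\textnormal{(\cite{CLPS}, Theorems A and B)}
Let $L$ be a sufficiently ample line bundle on a surface. Then $\Sigma_k(L)$ has Du Bois singularities and satisfies $N_{k+2,p}$.
\end{theorem}

\begin{theorem}\label{t:AP}\textnormal{(\cite{AP}, Theorem B)}
Let $A$ and $B$ be sufficiently ample line bundles on a curve or a surface. Then the $(k+2)$-minors of $\Cat(A,B)$ generate the ideal of $\Sigma_k(A\otimes B)$.
\end{theorem}

For varieties of arbitrary dimension, there are results of this kind for $k\le2$ and sufficiently positive embeddings, see \cite{AP,CLPS,CP,Lac}. None of them applies to a scroll of rank at least two. Such a scroll contains lines, so its hyperplane bundle is not $2$-very ample, however much $E$ is twisted. For scrolls over curves, the case $k=0$ was studied by Butler \cite{Bu} and Park \cite{Pa}. For $k\ge1$, equations are known for rational normal scrolls \cite{CJ}, for the first secant variety of a Segre--Veronese variety \cite{Rai}, and for some other rational examples \cite{CGG}. As far as we know, the following problem has been open even for $k=1$ and ruled surfaces of arbitrary genus.

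\begin{problem}\label{prob}
Do Theorems \ref{t:ENP}--\ref{t:AP} extend to vector bundles of every rank? Over which bases $X$ are all secant varieties of all scrolls defined by catalecticant minors, after a sufficiently ample twist?
\end{problem}

We answer both questions. For a vector bundle $E$ on a curve, $\mu^-(E)$ denotes the least slope of a nonzero quotient bundle.

\begin{mainthm}
Let $X$ be a smooth connected projective variety, and let $k,p\ge0$.
\begin{enumerate}
\item Let $X$ be a curve of genus $g$.
\begin{enumerate}
\item If $E$ has a filtration whose quotients are line bundles of degree at least $2g+2k+1+p$, then $\Sigma_k(E)$ satisfies $N_{k+2,p}$. This applies to every $E$ with $\mu^-(E)>3g+2k+p$.
\item If $\mu^-(F)\ge 2g+k+1$ and $\deg B\ge 2g+2k+3$, then the $(k+2)$-minors of $\Cat(F,B)$ generate the ideal of $\Sigma_k(F\otimes B)$.
\end{enumerate}
\item Let $X$ be a surface, and let $E_0$ be a vector bundle on $X$.
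\begin{enumerate}
\item If $E=E_0\otimes L$ with $L$ sufficiently ample, then $\Sigma_k(E)$ satisfies $N_{k+2,p}$.
\item If $A$ and $B$ are sufficiently ample, then the $(k+2)$-minors of $\Cat(E_0\otimes A,B)$ generate the ideal of $\Sigma_k(E_0\otimes A\otimes B)$.
\end{enumerate}
\item In \textnormal{(1a)} and \textnormal{(2a)}, the cone over $\Sigma_k(E)$ has Du Bois singularities. If $H^i(X,\cO_X)=0$ for all $i>0$, it has rational singularities, and in particular it is Cohen--Macaulay.
\item If $\dim X\ge3$, there is a value of $k$ for which \textnormal{(2b)} fails, even set-theoretically, for every $E_0$ of rank greater than $k$.
\end{enumerate}
\end{mainthm}

For example, (2) and (3) apply to $\PP^2\times\PP^n$ in bidegree $(d,1)$ with $d\gg0$. Here the secant variety parametrizes $(n+1)$-tuples of ternary forms of simultaneous border rank at most $k+1$.

\begin{remark}
The number $2g+2k+1+p$ cannot be lowered in general, in any rank. Let $p\ge1$, and let $L$ have degree $2k+2+p$ on an elliptic curve. The resolution of the coordinate ring of $\Sigma_k(L)$ ends with $S(-2k-2-p)$ at the $p$th step \cite{BH}, so $N_{k+2,p}$ fails. It then fails for every $L\oplus E'$, because the Tor groups for $L$ form the part of degree zero in $H^0(E')$ of those for $L\oplus E'$. We do not claim that the slope bounds in (1) are optimal. For $k=0$ the one in (1a) does not improve on \cite{Bu,Pa}, and in rank one the bound in (1b) is weaker than \cite[Theorem A]{AP}. Part (2) is not effective.
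\end{remark}

\begin{remark}
The proofs in \cite{ENP,CLPS} resolve $\Sigma_k$ by a projective bundle over a Hilbert scheme, and they use that the preimage of $\Sigma_{k-1}$ is a divisor. For a scroll this preimage has codimension $\operatorname{rank}E$. We keep from these papers the induction on the secant order, but we work on the products $X^m$, in the spirit of Green \cite{Gr}. There the relevant sheaves do not depend on $E$, and we resolve them explicitly. For surfaces the essential input is Haiman's polygraph theorem \cite{H1}.
\end{remark}

Section \ref{s2} collects background on secant ideals, depth, polygraphs and bundles on curves. Section \ref{s3} contains the proof, in seven steps.

\section{Preliminaries}\label{s2}

\subsection{Secant ideals and diagonals.}

Write $[m]=\{1,\dots,m\}$. Let $\Delta_c^m\subset X^m$ be the reduced locus of tuples with at most $c$ distinct entries. Thus $\Delta^m_{-1}$ is empty, $\Delta_0^m$ is empty for $m\ge1$, and $\Delta^m_c=X^m$ for $c\ge m$. For $s\ge0$, let $\cI_s^m$ be the ideal sheaf of $\Delta^m_{s-1}$, and put
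\[
\cM_s^m=\cI_s^m/\cI_{s+1}^m\subset\cO_{\Delta_s^m}.
\]
We omit $m$ when it is fixed. For an $\fS_m$-equivariant sheaf $\cF$ on $X^m$, put
\[
H^a_E(\cF)=H^a(X^m,\cF\otimes E^{\boxtimes m})^{\fS_m}.
\]
Polarization, $v_1\cdots v_m\mapsto\sum_\sigma v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(m)}$, identifies $S_m$ with $H^0_E(\cO_{X^m})$. Multiplication by $v\in V$ becomes
\begin{equation}\label{eq:mult}
(v\cdot f)(x_1,\dots,x_{m+1})=\sum_{i=1}^{m+1}v(x_i)\,f(x_1,\dots,\widehat{x_i},\dots,x_{m+1}).
\end{equation}
The same formula makes $I_s=\bigoplus_mH^0_E(\cI^m_s)$ an ideal of $S$ and $M_s=\bigoplus_m H^0_E(\cM_s^m)$ a graded $S$-module. The next lemma is a form of the description of secant ideals by polarization, compare \cite{SS,Rai}.

\begin{lemma}\label{l:ideal}
The ideal of $C_r(E)$ is $I_{r+1}$.
\end{lemma}
\begin{proof}
The cone $C_r(E)$ is the closure of the union of the linear spaces $E_{y_1}^\vee+\cdots+E_{y_r}^\vee$. A form of degree $m$ vanishes on such a space if and only if its polarization vanishes on $E_{x_1}^\vee\times\cdots\times E_{x_m}^\vee$ whenever all $x_j$ lie in $\{y_1,\dots,y_r\}$.
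\end{proof}

We say that $E$ \emph{separates length $\ell$} if $V\to H^0(E|_\xi)$ is surjective for every subscheme $\xi$ of length at most $\ell$. We then write $\langle\xi\rangle=H^0(E|_\xi)^\vee\subset V^\vee$. Given $E_0$ and $\ell$, the bundle $E_0\otimes L$ separates length $\ell$ for sufficiently ample $L$, since it is the product of a globally generated bundle and the $\ell$th power of a very ample line bundle. A finite subscheme is \emph{smoothable} if it is a flat limit of reduced subschemes. If $\dim X\le2$, the Hilbert scheme $X^{[r]}$ is smooth and irreducible, so all finite subschemes are smoothable.

\begin{lemma}\label{l:span}
Suppose that $E$ separates length $2r$. Then $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$ for $\xi,\xi'$ of length at most $r$. Moreover, $C_r(E)$ is the union of the spaces $\langle\xi\rangle$ over all smoothable $\xi$ of length $r$.
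\end{lemma}
\begin{proof}
For the first assertion, tensor $0\to\cO_{\xi\cup\xi'}\to\cO_\xi\oplus\cO_{\xi'}\to\cO_{\xi\cap\xi'}\to0$ with $E$ and dualize. For the second, the spaces $\langle\xi\rangle$ form a subbundle of a trivial bundle over the smoothable component of $X^{[r]}$. This component is projective, and the reduced subschemes are dense in it.
\end{proof}

\subsection{Depth and Du Bois singularities.}

Let $Z$ be a closed subset of a variety and $\cF$ a coherent sheaf. We write $\dep_Z\cF\ge c$ if the local cohomology sheaves $\cH^i_Z(\cF)$ vanish for $i<c$. If the depth is at least one, $\cF$ has no nonzero subsheaf supported in $Z$. If it is at least two, sections of $\cF$ extend uniquely across $Z$. We need the following form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{l:acyc}
Let $c\le s\le m$, and let $0\to\cC_m\to\cdots\to\cC_s\to0$ be a complex of coherent sheaves with homology sheaves $\cH_j$. Suppose that $\dep_Z\cC_j\ge m-c$ for all $j$, and that $\cH_j$ is supported in $Z$ for $j>s$. Then $\cH_j=0$ for $j>s$, and $\dep_Z\cH_s\ge s-c$.
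\end{lemma}
\begin{proof}
Let $\overline{\cC}_j$ be the cokernel of $\cC_{j+1}\to\cC_j$. We show $\dep_Z\overline{\cC}_j\ge j-c$ by descending induction, the case $j=m$ being given. If this holds for some $j>s$, then $\cH_j\subset\overline{\cC}_j$ vanishes. Hence $0\to\overline{\cC}_j\to\cC_{j-1}\to\overline{\cC}_{j-1}\to0$ is exact, which gives the bound for $j-1$.
\end{proof}

Rational singularities are Du Bois. The Du Bois property is preserved by products with smooth varieties and by quotients by finite groups. We also use the criterion of Koll\'ar and Kov\'acs.

\begin{theorem}\label{t:KK}\textnormal{(\cite{KK}, Theorem 1.6)}
Let $f:Y\to Y'$ be a proper morphism of reduced schemes of finite type. Let $W'\subset Y'$ and $W=f^{-1}(W')$ be closed subsets, with their reduced structures. Suppose that $\cI_{W'}\to Rf_*\cI_W$ has a left inverse. If $Y$, $W$ and $W'$ are Du Bois, then so is $Y'$.
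\end{theorem}

\subsection{Polygraphs.}\label{ss:poly}

\begin{definition}
Let $J$ and $I$ be finite sets. The \emph{polygraph} $Z(J,I)\subset X^J\times X^I$ is the reduced union, over all maps $f:I\to J$, of the graphs $Z_f=\{(x,y)\mid y_i=x_{f(i)}\text{ for all }i\in I\}$. We denote by $\cP(J,I)$ the direct image of $\cO_{Z(J,I)}$ on $X^J$, and put $\cA_J=\cP(J,[1])$.
\end{definition}

Restriction to the graphs embeds $\cP(J,I)$ in $\cO_{X^J}\otimes(\CC^J)^{\otimes I}$. The sets $U^J$, with $U\subset X$ affine and open, cover $X^J$. On $U^J$, the sheaf $\cA_J$ is generated by the vectors $\mathbf a=(a(x_j))_{j\in J}$ with $a\in\cO(U)$, and $\cP(J,I)$ is the image of $\cA_J^{\otimes I}$.

Suppose that $X$ is a curve. Then $Z([m],[1])$ is a divisor, finite and flat of degree $m$ over $X^m$. For a line bundle $B$ on $X$, pulling back to this divisor and pushing down gives a vector bundle $B^{[m]}$ on $X^m$, with fiber $H^0(B|_{x_1+\cdots+x_m})$. In particular $\cA_{[m]}=\cO^{[m]}$ is locally free, and $\cP([m],[s])=(\cO^{[m]})^{\otimes s}$. Hence $Z([m],[s])$ is the complete intersection of the divisors
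\[
\Theta_i=\sum_{j=1}^m\{y_i=x_j\},\qquad 1\le i\le s.
\]
For surfaces we use two theorems of Haiman. The second one is needed only in Step 6.

\begin{theorem}\label{t:H1}\textnormal{(\cite{H1}, Theorem 4)}
For the plane $\CC^2$ with coordinates $u,v$, the coordinate ring of $Z(J,I)$ is a free module over $\CC[v_j\mid j\in J]$.
\end{theorem}

\begin{theorem}\label{t:H2}\textnormal{(\cite{H2}, Theorem 2.1, and \cite{Sc})}
Let $X$ be a surface, and let $\Xi^m$ be the $m$th fiber power of the universal family over $X^{[r]}$. The natural map $\nu:\Xi^m\to Z([r],[m])/\fS_r$ satisfies $R\nu_*\cO_{\Xi^m}=\cO$.
\end{theorem}

For $X=\CC^2$ this is the $\fS_r$-invariant part of Haiman's statement. The assertion is local analytic, so it holds on every surface, as in \cite{Sc}. For a curve, $\nu$ is an isomorphism.

\begin{lemma}\label{l:depth}
Let $\dim X\le2$, $J\subset[m]$ and $1\le c\le m$, and let $\pr_J:X^m\to X^J$ be the projection. Then $\dep_{\Delta^m_c}\pr_J^*\cP(J,I)\ge m-c$.
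\end{lemma}
\begin{proof}
For a curve, the sheaf is locally free and $\Delta_c^m$ has codimension $m-c$. Let $X$ be a surface and $x\in\Delta_c^m$. Depth can be computed on analytic stalks. Identify disjoint neighborhoods of the distinct entries of $x$ with disjoint balls in $\CC^2$. By Theorem \ref{t:H1}, the stalk of $\pr_J^*\cP(J,I)$ at $x$ is flat over $\CC[v_1,\dots,v_m]$. The map $(v_1,\dots,v_m)$ sends $\Delta_c^m$ into the locus in $\CC^m$ of tuples with at most $c$ distinct entries. The ideal of this locus contains a regular sequence of length $m-c$, and by flatness this sequence is regular on the stalk.
\end{proof}

\subsection{Vector bundles on curves.}

In this subsection $X$ is a curve of genus $g$. For a globally generated bundle $F$, let $\Syz(F)$ be the kernel of $H^0(F)\otimes\cO_X\to F$.

\begin{prop}\label{p:Butler}\textnormal{(\cite{Bu}, Sections 1 and 2)}
We have $\mu^-(F\otimes F')=\mu^-(F)+\mu^-(F')$. If $\mu^-(F)>2g-2$, then $H^1(F)=0$. If $\mu^-(F)\ge2g$, then $F$ is globally generated and $\mu^-(\Syz(F))\ge-2$.
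\end{prop}

\begin{lemma}\label{l:filt}
If $d$ is an integer and $\mu^-(E)>d+g-1$, then $E$ has a filtration whose quotients are line bundles of degree at least $d$.
\end{lemma}
\begin{proof}
For a line bundle $L$ of degree $d$ we have $\chi(E\otimes L^{-1})>0$. So $E$ has a line subbundle of degree at least $d$. The quotient, if nonzero, again satisfies the hypothesis, and we use induction on the rank.
\end{proof}

\section{Proof of the main theorem}\label{s3}

In Steps 1--6 we assume that $X$ is a curve or a surface.

\medskip
\noindent\textbf{Step 1. A resolution of $\cM_s^m$.}

Let $\cW_J^s$ be the image of $\bigwedge^s\cA_J$ in $\cO_{X^J}\otimes\bigwedge^s\CC^J$. It is the sign part of $\cP(J,[s])$ for the action of $\fS_s$, hence a direct summand, and it is zero for $|J|<s$. For $J=\{i_1<\cdots<i_j\}\subset[m]$, put $e_J=e_{i_1}\wedge\cdots\wedge e_{i_j}\in\bigwedge^j\CC^m$. We define an $\fS_m$-equivariant complex $\cC^{m,s}_\bullet$ on $X^m$ by
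\[
\cC^{m,s}_j=\bigoplus_{|J|=j}\pr_J^*\cW_J^s\otimes e_J,\qquad
\partial(w\otimes e_J)=\sum_{l=1}^j(-1)^{l-1}\,w|_{J\setminus i_l}\otimes e_{J\setminus i_l}.
\]
Here $w|_{J\setminus i}$ is the image of $w$ under the map induced by the projection $\CC^J\to\CC^{J\setminus i}$. The complex lives in degrees $s\le j\le m$.

For $|J|=s$, the space $\bigwedge^s\CC^J$ has basis $e_J$. Taking coefficients gives an equivariant map
\[
\epsilon:\cC_s^{m,s}\to\cO_{X^m},\qquad \mathbf a_1\wedge\cdots\wedge\mathbf a_s\otimes e_J\mapsto\det\big(a_h(x_{i_l})\big)_{1\le h,l\le s}.
\]
Its image $\cJ_s$ is contained in $\cI_s$. For $|J|=s+1$, Laplace expansion shows that $\epsilon\partial$ sends $\mathbf a_1\wedge\cdots\wedge\mathbf a_s\otimes e_J$ to the determinant formed from the functions $1,a_1,\dots,a_s$. So the image of $\epsilon\partial$ lies in $\cJ_{s+1}$, and $\epsilon$ induces a map $\bar\epsilon:\cH_s(\cC^{m,s}_\bullet)\to\cM_s^m$.

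\begin{prop}\label{p:res}
For all $m,s\ge0$, the complex $\cC_\bullet^{m,s}$ is exact in degrees $j>s$, and $\bar\epsilon$ is an isomorphism. Moreover, $\cJ_s=\cI_s$.
\end{prop}

The equality $\cJ_s=\cI_s$ is due to Kleitman and Lov\'asz \cite{Lo} for the line, and to Haiman \cite[Corollary 3.8.3]{H1} for the plane when $s=m$.

\begin{proof}
We use induction on $m$. The cases $m=0$ and $s>m$ are trivial. For $m\ge1$ and $s=0$, the complex is the augmented chain complex of a simplex, which is exact, and $\cM_0=0$. So let $1\le s\le m$. We first prove exactness and the injectivity of $\bar\epsilon$.

Up to permutation, a point outside $\Delta_1$ lies in an open set
\[
\Omega=\{x\mid x_i\ne x_j\text{ for all }i\le m'<j\}\subset X^{m'}\times X^{m''},\qquad m',m''\ge1,\quad m'+m''=m.
\]
Write $J=J'\sqcup J''$ accordingly. Over $\Omega$, the polygraph $Z(J,[1])$ is a disjoint union, so the pullback of $\cA_J$ is the direct sum of the pullbacks of $\cA_{J'}$ and $\cA_{J''}$. External products are exact. Hence on $\Omega$ we have
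\[
\cC_\bullet^{m,s}=\bigoplus_{a+b=s}\cC_\bullet^{m',a}\boxtimes\cC_\bullet^{m'',b},
\]
compatibly with the maps $\epsilon$. By induction, the only homology is $\bigoplus_{a+b=s}\cM_a^{m'}\boxtimes\cM_b^{m''}$, in degree $s$. Compose $\bar\epsilon$ with the restriction to $\Delta_a^{m'}\times\Delta_b^{m''}\subset\Delta_s^m$. The composite is injective on the summand with index $(a,b)$. It kills every other summand $(a',b')$, because $a'>a$ or $b'>b$. Thus $\bar\epsilon$ is injective on $\Omega$.

It follows that $\ker\bar\epsilon$ and the sheaves $\cH_j$ with $j>s$ are supported in $\Delta_1$. Lemmas \ref{l:acyc} and \ref{l:depth}, with $c=1$, give $\cH_j=0$ for $j>s$ and $\dep_{\Delta_1}\cH_s\ge s-1$. For $s\ge2$ this shows that $\bar\epsilon$ is injective. For $s=1$, the sheaf $\cH_1$ is the quotient of $\bigoplus_i\cO e_i$ by the elements $a(x_j)e_j-a(x_i)e_i$. The choice $a=1$ identifies all $e_i$, and so $\cH_1=\cO_{\Delta_1}=\cM_1$.

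Finally, $\cJ_1=\cO=\cI_1$. Suppose that $\cJ_s=\cI_s$, and let $f$ be a local section of $\cI_{s+1}$. Then $f=\epsilon(w)$ locally, and $w$ is a boundary since $\bar\epsilon$ is injective. Hence $f\in\cJ_{s+1}$. Therefore $\cJ_s=\cI_s$ for all $s$, and $\bar\epsilon$ is surjective.
\end{proof}

Applying Lemmas \ref{l:acyc} and \ref{l:depth} to this resolution with $c=s-2$, we get
\begin{equation}\label{eq:depth2}
\dep_{\Delta^m_{s-2}}\cM_s^m\ge2\qquad\text{for }2\le s\le m.
\end{equation}
For $s=2$ the set $\Delta_0^m$ is empty and there is nothing to prove.

\medskip
\noindent\textbf{Step 2. A normal ring containing the coordinate ring.}

Fix $r\ge1$. We now use the polygraph with the two factors in the opposite roles:
\[
P=Z([r],[m])=\{(y,x)\in X^r\times X^m\mid x_j\in\{y_1,\dots,y_r\}\text{ for all }j\}.
\]
Let $\pi:P\to X^r$ and $\rho:P\to X^m$ be the projections. The map $\pi$ is finite, and $\rho$ has image $\Delta_r$.

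\begin{prop}\label{p:descent}
We have $(\rho_*\cO_P)^{\fS_r}=\cO_{\Delta_r}$.
\end{prop}
\begin{proof}
We may assume $m\ge1$. The fiber of $\rho$ over a tuple with $b$ distinct entries is the union of the $\fS_r$-translates of a copy of $X^{r-b}$. So an invariant section over an open set $\Omega\subset X^m$ is constant on the fibers. It has the form $f\circ\rho$ for a function $f$ on the set $\Omega\cap\Delta_r$. We show by induction on $r$ that $f$ is regular. For $r=1$, the map $\rho$ is an isomorphism onto $\Delta_1$.

Let $r\ge2$. Fixing $y_r$ embeds $Z([r-1],[m])$ in $P$, so the restriction of $f$ to $\Delta_{r-1}$ is regular. After shrinking $\Omega$ and subtracting a regular function, we may assume that $f$ vanishes on $\Delta_{r-1}$. If $r>m$ we are done. Otherwise, it suffices to show that $f$ is regular near every point $z\in\Omega\cap\Delta_r$ outside $\Delta_{r-2}$. Indeed, $f$ is then a section of $\cM_r$ on $\Omega\setminus\Delta_{r-2}$. It extends to $\Omega$ by \eqref{eq:depth2}. The extension vanishes on $\Delta_{r-1}$, so it equals $f$.

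If $z$ has $r$ distinct entries $z_{j_1},\dots,z_{j_r}$, then $x\mapsto((x_{j_1},\dots,x_{j_r}),x)$ is a section of $P\to\Delta_r$ near $z$, so $f$ is regular there.

Suppose that $z$ has $r-1$ distinct entries. Let $J_1,\dots,J_{r-1}\subset[m]$ be its level sets, and choose $j_i\in J_i$. Near $z$ we have $\Delta_r=W_1\cup\cdots\cup W_{r-1}$, where $W_i$ consists of the tuples that take at most two values on $J_i$ and are constant on every other $J_l$. For each $i$ we construct a regular function $f_i$ on $X^m$ near $z$, which equals $f$ on $W_i$ and vanishes on all tuples that are constant on $J_i$. Then $f=f_1+\cdots+f_{r-1}$ near $z$, as required.

Let $\widetilde W\subset X^2\times W_i$ be the reduced locus of triples $(y,y',x)$ with $x_j\in\{y,y'\}$ for all $j\in J_i$. It maps to $P$, by appending the points $x_{j_l}$ with $l\neq i$ to $(y,y')$. So on $\widetilde W$, near $(z_{j_i},z_{j_i},z)$, the function $f(x)$ is the restriction of a regular function $G(y,y',x)$ on $X^2\times X^m$. By averaging we make $G$ symmetric in $y,y'$. Let $x^0$ be obtained from $x$ by replacing every $x_j$, $j\in J_i$, with $x_{j_i}$. If $t_l$ are local coordinates of $X$ at $z_{j_i}$, we can write
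\[
G(y,y',x)-G(y,y',x^0)=\sum_{j\in J_i}\sum_l h_{jl}(y,y',x)\,\big(t_l(x_j)-t_l(x_{j_i})\big),
\]
with regular functions $h_{jl}$, again symmetric in $y,y'$. On $\widetilde W$ the left side equals $f(x)-f(x^0)=f(x)$, since $x^0\in\Delta_{r-1}$. At a point of $\widetilde W$, a term on the right can be nonzero only if $\{x_j,x_{j_i}\}=\{y,y'\}$. Hence we can take
\[
f_i(x)=\sum_{j\in J_i}\sum_l h_{jl}(x_j,x_{j_i},x)\,\big(t_l(x_j)-t_l(x_{j_i})\big).\qedhere
\]
\end{proof}

Let $E_1,\dots,E_r$ be the pullbacks of $E$ to $X^r$, and put
\[
\cR_m=\big(\pi_*\rho^*E^{\boxtimes m}\big)^{\fS_m}\subset\Sym^m(E_1\oplus\cdots\oplus E_r),\qquad\cR=\bigoplus_{m\ge0}\cR_m.
\]
The inclusion is given by restriction to the graphs $Z_f$ and polarization. By Section \ref{ss:poly}, $\cR$ is the $\cO_{X^r}$-subalgebra generated by $\cR_1$. If $E$ is trivial of rank $e$ on $U$, then on $U^r$ we have $\cR_1=\cA_{[r]}^{\oplus e}$, and $\cR_m$ is a direct summand of a sum of copies of $\cP([r],[m])$. Proposition \ref{p:descent} gives
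\[
R_{(r)}:=H^0(X^r,\cR)^{\fS_r}=\bigoplus_{m\ge0}H^0_E(\cO_{\Delta_r^m}).
\]
The ring homomorphism $S\to R_{(r)}$ with $v\mapsto(v(y_1),\dots,v(y_r))$ is restriction to the $\Delta_r^m$. Its kernel is $I_{r+1}$.

\begin{lemma}\label{l:normal}
The ring $R_{(r)}$ is a normal domain.
\end{lemma}
\begin{proof}
By Lemma \ref{l:depth}, sections of $\cR_m$ extend across $\Delta^r_{r-2}$. So $H^0(X^r,\cR)$ is the intersection of the stalks $\cR_y$ with $y\notin\Delta_{r-2}^r$, and it suffices to show that these are normal. Write $\cO$ for the local ring of $X^r$ at $y$. If the entries of $y$ are distinct, $\cR_y$ is a polynomial ring over $\cO$.

Otherwise we may assume that $y_1=y_2$ is the only coincidence. Let $\mathfrak d\subset\cO$ be the ideal of this diagonal. The stalk of $\cA_{[r]}$ is $\{a\in\cO^r\mid a_1-a_2\in\mathfrak d\}$, which becomes $\mathfrak d\oplus\cO^{r-1}$ after a change of basis. So $\cR_y$ is a polynomial ring over $\bigoplus_{\alpha\in\mathbb N^e}\mathfrak d^{|\alpha|}T^\alpha$. This last ring is the intersection of $\cO[T_1,\dots,T_e]$ with the ring of the valuation $\sum c_\alpha T^\alpha\mapsto\min_\alpha(\operatorname{ord}_{\mathfrak d}c_\alpha-|\alpha|)$. Hence it is normal.
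\end{proof}

Let $\cK\subset\cR$ be the ideal of sections that lie, for every $a$, in the ideal of $\Sym(E_1\oplus\cdots\oplus E_r)$ generated by $E_a$. In degree $m$, these are the sections that vanish on all $Z_f$ with $f:[m]\to[r]$ not surjective. The union of these graphs is the set $\rho^{-1}(\Delta_{r-1})$. Its ideal in $\cO_P$ is supported on the remaining graphs, which are finite over both $X^r$ and $X^m$. By Proposition \ref{p:descent}, the invariant direct image of this ideal under $\rho$ is $\cM_r^m$. Hence, for all $a\ge0$ and all open $U\subset X$,
\begin{equation}\label{eq:K}
H^a(U^r,\cK_m)^{\fS_r}=H^a(U^m,\cM_r^m\otimes E^{\boxtimes m})^{\fS_m}.
\end{equation}
Here we used that on the remaining graphs, $y\in U^r$ if and only if $x\in U^m$.

\medskip
\noindent\textbf{Step 3. Cohomological criteria.}

Fix $p\ge0$, and consider the following condition on $s$ and $m$:
\begin{equation}\label{eq:star}
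H^a_E(\cM_s^m)=0\ \text{ for all }a>0,\qquad \Tor_i^S(M_s,\CC)_m=0\ \text{ for all }i\le p\text{ with }m>i+s .
\end{equation}

\begin{lemma}\label{l:A}
If \eqref{eq:star} holds for $1\le s\le k+1$ and all $m$, then $S/I_{r+1}=R_{(r)}$ for $1\le r\le k+1$, and $\Sigma_k(E)$ satisfies $N_{k+2,p}$.
\end{lemma}
\begin{proof}
The sheaf $\cO_{\Delta_r}$ has a filtration with quotients $\cM_0,\dots,\cM_r$. By the vanishing of cohomology, the $S$-module $R_{(r)}$ has a filtration with quotients $M_0=\CC,M_1,\dots,M_r$. So $\Tor_i^S(R_{(r)},\CC)_m=0$ for $i\le p$ and $m>i+r$. In particular, $R_{(r)}$ is generated as an $S$-module in degrees $m\le r$. In these degrees $\Delta_r^m=X^m$, so $S\to R_{(r)}$ is surjective. Now take $r=k+1$ and use Lemmas \ref{l:ideal} and \ref{l:normal}.
\end{proof}

\begin{lemma}\label{l:B}
Let $s\ge1$ and $m_0\ge0$. Suppose that $H^a(X,E)=0$ for all $a>0$, and that
\[
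H^a(X^j,\cW^s_{[j]}\otimes E^{\boxtimes j})=0\quad\text{for all }a\ge1\text{ and }s\le j\le\min(m_0,\,a+s+p).
\]
Then \eqref{eq:star} holds for all $m\le m_0$.
\end{lemma}
\begin{proof}
Let $G_j^a$ be the sign part of $H^a(X^j,\cW^s_{[j]}\otimes E^{\boxtimes j})$ for the action of $\fS_j$. The K\"unneth formula gives $H^a_E(\cC_j^{m,s})=G_j^a\otimes S_{m-j}$. The pullback of $\cC_\bullet^{m,s}$ under the projection that forgets $x_i$ is the subcomplex of $\cC_\bullet^{m+1,s}$ given by the sets $J\not\ni i$. So formula \eqref{eq:mult} commutes with $\partial$ and $\epsilon$. The modules
\[
\Phi_i=\bigoplus_mH^0_E(\cC_{s+i}^{m,s})=G^0_{s+i}\otimes S(-s-i)
\]
therefore form a complex of free $S$-modules, with a map $\Phi_0\to M_s$.

Let $m\le m_0$. Proposition \ref{p:res} gives a spectral sequence
\[
\mathrm E_1^{-i,a}=G_{s+i}^a\otimes S_{m-s-i}\ \Longrightarrow\ H_E^{a-i}(\cM_s^m).
\]
By hypothesis, the terms with $a\ge1$ and total degree $a-i\ge-p$ vanish. It follows that $H^a_E(\cM_s^m)=0$ for $a>0$, and that $\Phi_p\to\cdots\to\Phi_0\to M_s\to0$ is exact in degree $m$. The degree $m$ part of Tor depends only on the components of degree at most $m$. Hence for $i\le p$, the space $\Tor_i^S(M_s,\CC)_m$ is a subquotient of $(\Phi_i\otimes_S\CC)_m$, which is zero unless $m=s+i$.
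\end{proof}

The next lemma follows an idea of Agostini and Park \cite{AP}: in rank one, they deduce from $\cJ_s=\cI_s$ on $X^s$ that the equations of lowest degree are spanned by minors.

\begin{lemma}\label{l:C}
Let $E=F\otimes B$ and $Z=Z([s],[s])\subset X^s\times X^s$. If $H^1\big(\cI_Z\otimes(F^{\boxtimes s}\boxtimes B^{\boxtimes s})\big)=0$, then the $s$-minors of $\Cat(F,B)$ span the degree $s$ part of $I_s$.
\end{lemma}
\begin{proof}
The space $H^0(F)^{\otimes s}\otimes H^0(B)^{\otimes s}$ surjects onto the sections on $Z$. Take sign parts for the group $\fS_s$ that permutes the coordinates $y_i$ of the second factor. Restriction to the graph $y=x$ identifies the sign part of the target with $H^0(X^s,\cJ_s\otimes E^{\boxtimes s})$, and $\cJ_s=\cI_s$ by Proposition \ref{p:res}. So $H^0(X^s,\cI_s\otimes E^{\boxtimes s})$ is spanned by the sections $f_1(x_1)\cdots f_s(x_s)\det(b_h(x_j))$, with $f_j\in H^0(F)$ and $b_h\in H^0(B)$. The symmetrization of such a section is the polarization of the minor $\det(f_jb_h)$.
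\end{proof}

\medskip
\noindent\textbf{Step 4. Scrolls over curves.}

Let $X$ be a curve of genus $g$, so that $\cW_{[m]}^s=\bigwedge^s\cO^{[m]}$. Let $F_1,\dots,F_m$ be vector bundles, and let $B$ be a line bundle with $H^1(B)=0$. On $X^m\times X^b$ put
\[
\cG_b=\big(F_1\boxtimes\cdots\boxtimes F_m\boxtimes B^{\boxtimes b}\big)(-\Theta_1-\cdots-\Theta_b).
\]
Twist the Koszul resolution of the complete intersection $Z([m],[s])$ by $F_1\boxtimes\cdots\boxtimes F_m\boxtimes B^{\boxtimes s}$. For $0\le b\le s$, the $n$th cohomology group of its $b$th term is a direct sum of copies of
\begin{equation}\label{eq:kos}
H^n(X^m\times X^b,\cG_b)\otimes H^0(B)^{\otimes(s-b)}.
\end{equation}

\begin{lemma}\label{l:general}
Let $a\ge1$ and $H^1(B)=0$. Suppose that each $F_j$ is a line bundle of degree $d_j\ge g-1+s+m-a$, which is general in $\Pic^{d_j}(X)$. Then
\[
H^a\big(X^m,\textstyle\bigwedge^sB^{[m]}\otimes(F_1\boxtimes\cdots\boxtimes F_m)\big)=0.
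\]
The generality condition on $F_j$ depends only on $s$ and $d_j$.
\end{lemma}
\begin{proof}
The bundle $\bigwedge^sB^{[m]}$ is a direct summand of $(B^{[m]})^{\otimes s}$, which is the direct image of $B^{\boxtimes s}$ from $Z([m],[s])$. By \eqref{eq:kos}, it suffices to prove $H^{a+b}(\cG_b)=0$ for $0\le b\le s$.

Let $W_j\subset X^b$ be the set of $y$ with $H^1(F_j(-y_1-\cdots-y_b))\ne0$, and put $c=2g-2-d_j+b$. If $c<0$, then $W_j$ is empty. Otherwise, by Serre duality, $W_j$ is the projection of the fiber over $F_j\otimes\omega_X^{-1}$ of the difference map $X^b\times X^c\to\Pic^{b-c}(X)$. A general fiber is empty or has dimension $b+c-g$. Hence $W_j$ is empty or
\[
\dim W_j\le 2b+g-2-d_j\le 2b-s+a-m-1<a+b-m.
\]
Let $q:X^m\times X^b\to X^b$ be the projection. For $1\le i\le m$, the sheaf $R^iq_*\cG_b$ is supported on $\bigcup_jW_j$, so its cohomology in degree $a+b-i$ vanishes. The same holds for $i=0$, because $a+b>b$. The Leray spectral sequence finishes the proof.
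\end{proof}

We need this vanishing for $B=\cO_X$ and arbitrary line bundles. General auxiliary points are also used in \cite{Rat,ENP}. Here they serve to resolve the given sheaf by sheaves to which Lemma \ref{l:general} applies.

\begin{prop}\label{p:van}
Let $a\ge1$ and $1\le s\le m$, and let $L_1,\dots,L_m$ be line bundles of degree at least $2g-1+s+m-a$. Then
\[
H^a\big(X^m,\textstyle\bigwedge^s\cO^{[m]}\otimes(L_1\boxtimes\cdots\boxtimes L_m)\big)=0.
\]
\end{prop}
\begin{proof}
For $g=0$ this is Lemma \ref{l:general}, so let $g\ge1$. Choose a general set $\Gamma$ of $g+m$ points of $X$. For every subset $T\subset\Gamma$ with $|T|\ge g$, we then have $H^1(\cO(T))=0$, and each $L_j(-T)$ is general. For any $T\subset\Gamma$ put
\[
\cQ_T=\textstyle\bigwedge^s\cO(T)^{[m]}\otimes\big(L_1(-T)\boxtimes\cdots\boxtimes L_m(-T)\big).
\]
All these bundles are identified over $(X\setminus\Gamma)^m$.

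Let $z\in\Gamma\setminus T$. The natural map $u:\cO(T)^{[m]}\to\cO(T+z)^{[m]}$ is locally multiplication by an equation of $z$ on $\cO_{x_1+\cdots+x_m}$. So $\det u$ is an equation of the divisor $X_z=\sum_j\{x_j=z\}$. The entries of $\det u\cdot\bigwedge^s(u^{-1})$ are, up to sign, minors of $u$, hence regular. This means that $\cQ_{T\cup z}\subset\cQ_T$, with equality outside $X_z$.

Let $|T|\le g-1$, and choose $\Gamma'\subset\Gamma\setminus T$ with $m+1$ elements. The inclusions, with alternating signs, form a complex
\begin{equation}\label{eq:cube}
0\to\cQ_{T\cup\Gamma'}\to\cdots\to\bigoplus_{T'\subset\Gamma',\ |T'|=i}\cQ_{T\cup T'}\to\cdots\to\bigoplus_{z\in\Gamma'}\cQ_{T\cup z}\to\cQ_T\to0 .
\end{equation}
Outside $X_z$, for any $z\in\Gamma'$, it is the cone of an isomorphism. An $m$-tuple cannot contain all the points of $\Gamma'$, so these $X_z$ have empty intersection. Hence \eqref{eq:cube} is exact.

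We claim that $H^n(\cQ_T)=0$ for $|T|\le g-1$ and all $n\ge a$, and argue by descending induction on $|T|$. By \eqref{eq:cube}, it suffices to show $H^{n+i-1}(\cQ_{T\cup T'})=0$ for $|T'|=i\ge1$. If $|T|+i\le g-1$, this is the induction hypothesis. Otherwise Lemma \ref{l:general} applies, because
\[
\deg L_j-|T|-i\ \ge\ g+s+m-a-i\ \ge\ g-1+s+m-(n+i-1).
\]
The case $T=\emptyset$ is the proposition.
\end{proof}

\begin{proof}[Proof of part \textnormal{(1)}]
In (a) we have $H^1(E)=0$, and $E^{\boxtimes j}$ is filtered by external products of line bundles of degree at least $2g+2k+1+p$. For $s\le k+1$ and $j\le a+s+p$ we have
\[
2g-1+s+j-a\le 2g-1+2s+p\le 2g+2k+1+p.
\]
By Proposition \ref{p:van}, Lemma \ref{l:B} applies for every $m_0$, and Lemma \ref{l:A} gives $N_{k+2,p}$. The assertion about $\mu^-(E)$ follows from Lemma \ref{l:filt}.

In (b) we have $\mu^-(F\otimes B)>3g+2k+1$. By (a) with $p=1$, the ideal is generated in degree $s=k+2$. By Lemma \ref{l:C} and \eqref{eq:kos}, it remains to show $H^b(\cG_b)=0$ for $1\le b\le s$, where $m=s$ and all $F_j=F$. We use Proposition \ref{p:Butler}. For $y\in X^b$ we have $H^1(F(-y_1-\cdots-y_b))=0$. So the spaces $H^0(F(-y_1-\cdots-y_b))$ form a vector bundle $\mathcal V$ on $X^b$, and
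\[
H^b(\cG_b)=H^b(X^b,\mathcal V^{\otimes s}\otimes B^{\boxtimes b}).
\]
On a fiber of $X^b\to X^{b-1}$, the bundle on the right is $\Syz(F(-D))^{\otimes s}\otimes B$, with $D$ effective of degree $b-1\le k+1$. Since $\mu^-(F(-D))\ge2g$, this restriction is zero or has $\mu^-\ge\deg B-2s>2g-2$. So it has no $H^1$, and the cohomology on $X^b$ vanishes in the top degree $b$.
\end{proof}

\medskip
\noindent\textbf{Step 5. Scrolls over surfaces.}

Let $X$ be a surface and $E=E_0\otimes L$. Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} gives the hypothesis of Lemma \ref{l:B} for any fixed $m_0$. So we must treat large $m$ uniformly in $L$.

Fix $s$ with $1\le s\le k+1$, and take the sheaves $\cK\subset\cR$ of Step 2 with $r=s$. The fibers of $\cR_1$ are the spaces $H^0(E|_\xi)$, where $\xi$ runs over the fibers of the finite map $Z([s],[1])\to X^s$. These have bounded length, so $V$ generates $\cR_1$ for sufficiently ample $L$. We assume this from now on. Consider the $\fS_s$-equivariant Koszul complex on $X^s$,
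\begin{equation}\label{eq:kosK}
\cdots\to\textstyle\bigwedge^iV\otimes\cK_{m-i}\to\cdots\to V\otimes\cK_{m-1}\to\cK_m\to0 .
\end{equation}

\begin{lemma}\label{l:reg}
There is an integer $c\ge0$, independent of $L$, such that \eqref{eq:kosK} is exact at $\bigwedge^iV\otimes\cK_{m-i}$ whenever $m>i+c$.
\end{lemma}
\begin{proof}
Let $y\in X^s$. For a finite generating system of the $\cO_y$-module $\cR_{1,y}$, let $H_{i,m}$ be the degree $m$ part of the $i$th Koszul homology of $\cK_y$. Adding a redundant generator replaces $H_{i,m}$ by $H_{i,m}\oplus H_{i-1,m-1}$. So $c_y=\sup\{m-i\mid H_{i,m}\ne0\}$ does not depend on the generating system. It does not depend on $L$ either, because $L$ is trivial on a neighborhood of $\{y_1,\dots,y_s\}$.

To bound $c_y$ we may therefore use the sheaves $\cK\subset\cR$ attached to $E_0$. Cover $X^s$ by finitely many affine open sets, and fix finitely many generators of $\cR_1$ on each. There the Koszul homology is a finitely generated graded $\cR$-module that is killed by $\cR_1$. Hence it lives in bounded degrees, and the numbers $c_y$ are bounded.
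\end{proof}

\begin{proof}[Proof of part \textnormal{(2)}]
Put $m_0=c+p+2s$. By Fujita's theorem on $X^j$ for $j\le m_0$, and by Lemma \ref{l:B}, condition \eqref{eq:star} holds for $m\le m_0$ when $L$ is sufficiently ample. We prove it for $m>m_0$ by induction on $m$.

Place the $i$th term of \eqref{eq:kosK} in cohomological degree $-i$. The complex is exact for $i\le p+2s$, and $\dim X^s=2s$. So its hypercohomology $\mathbb H^n$ vanishes for $n\ge-p$. By \eqref{eq:K}, there is a spectral sequence
\[
\mathrm E_1^{-i,a}=\textstyle\bigwedge^iV\otimes H^a_E(\cM_s^{m-i})\ \Longrightarrow\ (\mathbb H^{a-i})^{\fS_s}.
\]
By induction, the terms with $a>0$ and $i>0$ vanish, so it degenerates at the second page. The row $a=0$ is the Koszul complex of $M_s$ in degree $m$. Hence $H^a_E(\cM_s^m)=0$ for $a>0$, and $\Tor_i^S(M_s,\CC)_m=0$ for $i\le p$. Thus \eqref{eq:star} holds for all $m$, and Lemma \ref{l:A} gives (a).

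For (b), the ideal is generated in degree $k+2$ by (a) with $p=1$. The hypothesis of Lemma \ref{l:C}, with $s=k+2$ and $F=E_0\otimes A$, holds by Fujita's theorem on $X^{2k+4}$.
\end{proof}

\medskip
\noindent\textbf{Step 6. Singularities.}

Let $E$ be as in (1a) or (2a). In both cases we may assume that $E$ separates length $2k+2$, that $V$ generates $\cR_1$ for $r\le k+1$, and that \eqref{eq:star} holds for $1\le s\le k+1$ and all $m$. For curves, the first two properties hold because $H^1(E(-D))=0$ when $\deg D\le 2k+2$.

Write $X^{(r)}=X^r/\fS_r$ and $C_r=C_r(E)$. For $1\le r\le k+1$, put $Y_r=(\Spec_{X^r}\cR)/\fS_r$, and let $Y_0$ be a point. Since $V$ generates $\cR_1$, this is a closed subvariety of $X^{(r)}\times V^\vee$. It is the closure of the set of pairs $(\sum y_a,\sum\phi_a)$ with $\phi_a\in E_{y_a}^\vee$.

The vector bundle $\{(\xi,\phi)\mid\phi\in\langle\xi\rangle\}$ over $X^{[r]}$ is smooth, and it maps properly and birationally onto $Y_r$. Its functions of degree $m$ along the fibers are the $\fS_m$-invariant sections of $E^{\boxtimes m}$ on $\Xi^m$. By Theorem \ref{t:H2} and the projection formula, the derived direct image of its structure sheaf is $\cO_{Y_r}$. So $Y_r$ has rational singularities.

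For $0\le b\le r$, addition of cycles gives a finite map $\alpha_b:Y_b\times X^{(r-b)}\to Y_r$. Let $Y_{r,b}$ be its reduced image, and put $Y_{r,-1}=\emptyset$. The ideal of $D_r=Y_{r,r-1}$ in $Y_r$ is $\cK^{\fS_r}$. By \eqref{eq:K} and \eqref{eq:star},
\begin{equation}\label{eq:DB}
H^0(Y_r,\cI_{D_r})=M_r,\qquad H^a(Y_r,\cI_{D_r})=0\ \text{ for }a>0.
\end{equation}

\begin{lemma}\label{l:strata}
Pullback identifies the ideal of $Y_{r,b-1}$ in $Y_{r,b}$ with $\alpha_{b*}(\cI_{D_b}\boxtimes\cO_{X^{(r-b)}})$.
\end{lemma}
\begin{proof}
Pullback of functions from $Y_{r,b}$ is injective, and $Y_{r,b-1}=\alpha_b(D_b\times X^{(r-b)})$. So we have to show that every local section of the second sheaf is a pullback. We work over $U^{(r)}$ with $U$ affine. The sections form the space $N\otimes\cO(U^{(r-b)})$, where by \eqref{eq:K}
\[
N=\bigoplus_mH^0(U^m,\cM_b^m\otimes E^{\boxtimes m})^{\fS_m}.
\]
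An element $w\in N$ of degree $m$ lifts to an invariant section of $E^{\boxtimes m}$ on $U^m$. Through $\rho$, this lift defines a function on $Y_r$ over $U^{(r)}$, whose pullback is $w\otimes1$. For $a\in\cO(U)$, the power sum $p_a=\sum_ia(y_i)$ pulls back to $p_a\otimes1+1\otimes p_a$, and $p_aN\subset N$. By induction on $l$, all elements of $N\otimes p_{a_1}\cdots p_{a_l}$ are pullbacks. The power sums generate the algebra $\cO(U^{(r-b)})$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of part \textnormal{(3)}]
Let $\beta:Y_r\to C_r$ be the projection, which is proper. We claim that $\beta^{-1}(C_{r-1})=D_r$. One inclusion is clear. Conversely, let $\phi\in\langle\xi\rangle\cap C_{r-1}$, with $\xi$ of length $r$. By Lemma \ref{l:span}, $\phi\in\langle\xi'\rangle$ for a proper subscheme $\xi'\subset\xi$, which we may enlarge to have length $r-1$. So the image of $(\xi,\phi)$ lies in $D_r$. The same lemma shows that a general $\phi\in C_r$ lies in $\langle\xi\rangle$ for only one $\xi$ of length $r$. Thus $\beta$ is birational. By Lemma \ref{l:A}, the ideal of $C_{r-1}$ in $C_r$ is $M_r$. So \eqref{eq:DB} says that $R\beta_*\cI_{D_r}=\cI_{C_{r-1}}$.

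We show by induction on $r$ that $D_r$ and $C_r$ are Du Bois. The case $r=0$ is trivial. For $b<r$, the varieties $Y_b\times X^{(r-b)}$ and $D_b\times X^{(r-b)}$ are Du Bois. By Lemma \ref{l:strata}, the second is the preimage of $Y_{r,b-1}$ under $\alpha_b$, and Theorem \ref{t:KK} applies to $\alpha_b$. It shows in turn that $Y_{r,0},\dots,Y_{r,r-1}=D_r$ are Du Bois. Applying Theorem \ref{t:KK} to $\beta$, as is done in rank one in \cite{ENP,CLPS}, we find that $C_r$ is Du Bois.

Suppose that $H^i(X,\cO_X)=0$ for $i>0$. Then the same holds on every $X^{(r-b)}$. By Lemma \ref{l:strata} and \eqref{eq:DB}, the sheaf $\cO_{Y_r}$ has a filtration whose quotients have no higher cohomology. Since $C_r$ is affine with coordinate ring $R_{(r)}=H^0(Y_r,\cO)$, we get $R\beta_*\cO_{Y_r}=\cO_{C_r}$. As $Y_r$ has rational singularities and $\beta$ is birational, $C_r$ has rational singularities.
\end{proof}

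\medskip
\noindent\textbf{Step 7. Bases of dimension at least three.}

This step adapts to scrolls the cactus obstruction of Buczy\'nska and Buczy\'nski \cite{BB}; see \cite{GMR} for its Grassmann version. In high rank, non-Gorenstein subschemes also contribute, so the obstruction appears already in dimension three.

\begin{proof}[Proof of part \textnormal{(4)}]
By Iarrobino \cite{Ia}, $X$ has a finite subscheme $\xi$ that is not smoothable. Let $k+1$ be its length. Let $E_0$ have rank $e\ge k+1$, and take $A,B$ so ample that $E=E_0\otimes A\otimes B$ separates length $2k+2$. Trivialize $E|_\xi$, and choose $\phi=(\phi_1,\dots,\phi_e)\in\langle\xi\rangle$ such that the $\phi_i$ span $H^0(\cO_\xi)^\vee$. Then $\phi\notin\langle\xi'\rangle$ for every proper subscheme $\xi'\subset\xi$. By Lemma \ref{l:span}, $\phi\notin C_{k+1}(E)$.

On the other hand, $\phi(fb)$ depends only on $f$ and on $b|_\xi$. So $\Cat(E_0\otimes A,B)$ has rank at most $k+1$ at $\phi$, and all its $(k+2)$-minors vanish there.
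\end{proof}

\end{document}
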